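# Double products via restrictions: a proof without companions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson proved that a double category has lax products if and only if it has lax parallel products and restrictions of these along structure arrows, and that the products are then iso-strong if and only if the parallel products are strong. We give a short proof from the definitions. The first equivalence is one factorization of a map of sets. For the second, we write down the inverse of the comparison cell. The formula uses no companions, conjoints or restrictions, and it does not require the identity comparisons to be invertible. An example shows that it applies even when the companions used in the original proof do not exist.

## 1. Introduction

Products of span-indexed families of proarrows were proposed by Paré [7] and developed by Patterson [8]. The main structure theorem of [8] is the following. Its terms are defined in Section 2.

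**Theorem** (Patterson [8, Theorem 8.6]). *A double category has lax (finite) products if and only if it has*

*(i) lax (finite) parallel products, and*

*(ii) restrictions of parallel products along structure arrows between products.*

*Moreover, in this case, the products are iso-strong if and only if the parallel products are strong.*

This theorem places double categories with iso-strong finite products between cartesian equipments and Aleiferi's cartesian double categories [1]. Together with [9], it shows that every cartesian equipment has an underlying cartesian bicategory.

### Previous work

The only proof I know is Patterson's, which has three parts.

1. To get restrictions from products, it constructs extension cells in the double category of families, dualizes, and proves that taking products preserves the resulting restrictions [8, Propositions 3.6 and 8.5].
2. A separate argument gets products from restrictions.
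3. For the last assertion, it constructs companions and conjoints of families [8, Proposition 3.8]. It transfers them to structure arrows [8, Proposition 8.2 and Corollary 8.4], using the theorem that normal lax functors preserve companions and conjoints [3]. It then applies Shulman's formula for a restriction as a composite with a companion and a conjoint [11].

For equipments, where all restrictions exist, related results appear in Aleiferi [1] and Hoshino–Nasu [6]. Arkor and Clarke have announced a general framework for limits in double categories [2], which I know only as a conference announcement.

### What is new

Proposition 1 replaces the first two parts. It observes that the argument for part 2 can be made reversible, so that part 1 is unnecessary.

Proposition 2, the main contribution, replaces part 3. It gives an explicit formula for the inverse of the canonical comparison cell, verified by two short calculations. It is also stronger than the theorem requires: it treats one pair of families at a time and assumes nothing about identity comparisons.

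That assumption, normality, is intrinsic to the earlier method. A lax functor between equipments preserves companions and conjoints only if it is normal [10, Lemma 3.4]. Section 5 gives a double category in which Proposition 2 applies although a diagonal has no companion.

The whole proof is in Sections 3 and 4, and it uses no result of [8].

## 2. Definitions

Double categories are pseudo. A cell $\alpha\colon w\Rightarrow m$ between proarrows has a left arrow $h$ and a right arrow $k$, called its *sides*. We write $\mathrm{Cell}_{h,k}(w,m)$ for the set of such cells. A cell is *globular* if its sides are identities.

Juxtaposition denotes composition of arrows, or of cells, from right to left. External composition $\odot$ is written from left to right and binds less tightly than juxtaposition. External identities are written $\mathrm{id}$. As usual, coherence allows us to suppress associators and unitors [4]. Thus

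$$(\alpha\odot\beta)(\gamma\odot\delta)=\alpha\gamma\odot\beta\delta,
\qquad
\mathrm{id}_h\odot\alpha=\alpha=\alpha\odot\mathrm{id}_k ,$$

where $\alpha$ has sides $(h,k)$.

Index sets are either all small or all finite, and may be empty. The proof is the same in both cases. Both sides of the theorem require products of objects. We fix a product cone $\pi_i\colon\Pi x\to x_i$ for each family of objects $x=(x_i)_{i\in I}$, and prove the theorem for every such choice.

**Products.** A *family of proarrows* $m$ from $(x_i)_{i\in I}$ to $(y_j)_{j\in J}$ consists of a span of sets $I\xleftarrow{\ell}A\xrightarrow{r}J$ and proarrows $m_a\colon x_{\ell a}\nrightarrow y_{ra}$ for $a\in A$. It is *parallel* if $\ell$ and $r$ are identities.

A *product* of $m$ is a proarrow $\Pi m\colon\Pi x\nrightarrow\Pi y$ together with cells $\pi_a\colon\Pi m\Rightarrow m_a$ with sides $(\pi_{\ell a},\pi_{ra})$, such that

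$$\mathrm{Cell}_{h,k}(w,\Pi m)\longrightarrow\prod_{a\in A}\mathrm{Cell}_{\pi_{\ell a}h,\;\pi_{ra}k}(w,m_a),
\qquad \alpha\longmapsto(\pi_a\alpha)_a \tag{1}$$

is bijective for all $w\colon U\nrightarrow V$, $h\colon U\to\Pi x$ and $k\colon V\to\Pi y$. In other words, a cell into a product is specified by its sides and its *components* $\pi_a\alpha$.

A double category *has lax products* if every family has a product. It *has lax parallel products* if every parallel family has one. In [8] these conditions are first phrased as adjunctions. The appendix recalls the standard translation.

**Comparisons.** Families $m$ from $x$ to $y$ and $n$ from $y$ to $z$, indexed by $I\leftarrow A\to J\leftarrow B\to K$, have a composite $m\odot n=(m_a\odot n_b)$ indexed by $A\times_JB$. The *composition comparison* and the *identity comparison* are the globular cells defined by

$$\begin{aligned}
c&\colon\Pi m\odot\Pi n\Rightarrow\Pi(m\odot n), &\qquad \pi_{(a,b)}\,c&=\pi_a\odot\pi_b,\\
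e&\colon\mathrm{id}_{\Pi x}\Rightarrow\Pi(\mathrm{id}_{x_i})_{i\in I}, & \pi_i\,e&=\mathrm{id}_{\pi_i},
\end{aligned}\tag{2}$$

where the last product is parallel.

Parallel products are *strong* if every $e$ is invertible and $c$ is invertible whenever $m$ and $n$ are parallel. Products are *iso-strong* if every $e$ is invertible and $c$ is invertible whenever the inner legs $A\to J\leftarrow B$ are bijections.

**Restrictions.** A cell $\rho\colon P\Rightarrow P'$ with sides $(f,g)$ exhibits $P$ as a *restriction* of $P'$ along $(f,g)$ if composition with $\rho$ is a bijection

$$\mathrm{Cell}_{h,k}(w,P)\longrightarrow\mathrm{Cell}_{fh,\,gk}(w,P')$$

for all $w,h,k$.

A function $\ell\colon A\to I$ gives a family $x\ell=(x_{\ell a})_{a\in A}$ and a *structure arrow* $\Pi(\ell)\colon\Pi x\to\Pi(x\ell)$, defined by $\pi_a\,\Pi(\ell)=\pi_{\ell a}$.

For a family $m$ as above, let $m'$ denote the same proarrows regarded as a parallel family from $x\ell$ to $yr$. Condition (ii) of the theorem says, as in [8], that for every $m$ the parallel product $\Pi m'$ has a restriction along $(\Pi(\ell),\Pi(r))$.

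## 3. Existence of products

**Proposition 1.** *Suppose that $m'$ has a product $P'$, and put $f=\Pi(\ell)$ and $g=\Pi(r)$. Then a product of $m$ is the same thing as a restriction of $P'$ along $(f,g)$.*

*Proof.* Let $P\colon\Pi x\nrightarrow\Pi y$ be a proarrow. We have $\pi_af=\pi_{\ell a}$ and $\pi_ag=\pi_{ra}$. Hence families of cells $p_a\colon P\Rightarrow m_a$ with sides $(\pi_{\ell a},\pi_{ra})$ correspond bijectively to cells $\rho\colon P\Rightarrow P'$ with sides $(f,g)$, by $p_a=\pi_a\rho$. The map (1) for the candidate product $(P,(p_a))$ factors as

$$\mathrm{Cell}_{h,k}(w,P)\xrightarrow{\ \rho\,\circ\,-\ }\mathrm{Cell}_{fh,\,gk}(w,P')\xrightarrow{\ \cong\ }\prod_{a}\mathrm{Cell}_{\pi_{\ell a}h,\;\pi_{ra}k}(w,m_a),$$

where the second map is the bijection (1) for $P'$. So the composite is bijective exactly when the first map is. ∎

Lax products include lax parallel products, so Proposition 1 proves both directions of the first assertion of the theorem.

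## 4. Inverting the comparison

Assume now that lax products exist. If they are iso-strong, then parallel products are strong by definition. For the converse, the conditions on $e$ are identical, so only $c$ needs attention.

Take composable families $m,n$ whose inner legs $A\to J\leftarrow B$ are bijections. Rename the elements of $A$, $B$ and $A\times_JB$ by their images in $J$. This only renames projections, so it does not change $c$. The families now have the form

$$m_j\colon x_{\ell j}\nrightarrow y_j,\qquad n_j\colon y_j\nrightarrow z_{rj}\qquad(j\in J)$$

for functions $\ell\colon J\to I$ and $r\colon J\to K$. The following proposition therefore completes the proof of the theorem.

**Proposition 2.** *In a double category with lax products, let $m,n$ be as just described. If the comparison $c'$ for the parallel families $m',n'$ is invertible, then so is the comparison $c$ for $m,n$.*

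*Proof.* Put $X=\Pi x$, $Y=\Pi y$, $Z=\Pi z$, $X'=\Pi(x\ell)$ and $Z'=\Pi(zr)$. Let $f\colon X\to X'$ and $g\colon Z\to Z'$ be the structure arrows. Write the two comparisons as

$$c\colon P\odot Q\Rightarrow R,\qquad c'\colon P'\odot Q'\Rightarrow R',$$

where

$$\begin{aligned}
P&=\Pi m\colon X\nrightarrow Y, & Q&=\Pi n\colon Y\nrightarrow Z, & R&=\Pi(m\odot n)\colon X\nrightarrow Z,\\
P'&=\Pi m'\colon X'\nrightarrow Y, & Q'&=\Pi n'\colon Y\nrightarrow Z', & R'&=\Pi(m'\odot n')\colon X'\nrightarrow Z'.
\end{aligned}$$

We use two more products:

- $F\colon X\nrightarrow X'$, the product of $(\mathrm{id}_{x_{\ell j}})_j$ indexed by $I\xleftarrow{\ell}J=J$;
- $G\colon Z'\nrightarrow Z$, the product of $(\mathrm{id}_{z_{rj}})_j$ indexed by $J=J\xrightarrow{r}K$.

Each of these eight proarrows has projections $\pi_j$ for $j\in J$. Define cells by their sides and components as follows.

| Cell | Sides | $j$-th component |
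|---|---|---|
| $\rho\colon P\Rightarrow P'$ | $(f,1)$ | $\pi_j$ |
| $\sigma\colon Q\Rightarrow Q'$ | $(1,g)$ | $\pi_j$ |
| $\tau\colon R\Rightarrow R'$ | $(f,g)$ | $\pi_j$ |
| $\eta\colon\mathrm{id}_X\Rightarrow F$ | $(1,f)$ | $\mathrm{id}_{\pi_{\ell j}}$ |
| $\theta\colon\mathrm{id}_Z\Rightarrow G$ | $(g,1)$ | $\mathrm{id}_{\pi_{rj}}$ |
| $u\colon F\odot P'\Rightarrow P$ | $(1,1)$ | $\pi_j\odot\pi_j$ |
| $v\colon Q'\odot G\Rightarrow Q$ | $(1,1)$ | $\pi_j\odot\pi_j$ |

Then

$$u(\eta\odot\rho)=1_P,\qquad v(\sigma\odot\theta)=1_Q,\qquad \tau c=c'(\rho\odot\sigma). \tag{3}$$

Indeed, each equation compares two cells into a product that have the same sides. Their $j$-th components also agree: they are $\mathrm{id}_{\pi_{\ell j}}\odot\pi_j=\pi_j$ in the first equation, $\pi_j\odot\mathrm{id}_{\pi_{rj}}=\pi_j$ in the second, and $\pi_j\odot\pi_j$ in the third.

Put $t=(c')^{-1}\tau\colon R\Rightarrow P'\odot Q'$. It has sides $(f,g)$ and satisfies

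$$tc=\rho\odot\sigma,\qquad (\pi_j\odot\pi_j)\,t=\pi_jc't=\pi_j\tau=\pi_j .$$

We claim that the inverse of $c$ is the globular cell

$$d\;=\;\Big(R=\mathrm{id}_X\odot R\odot\mathrm{id}_Z\xrightarrow{\ \eta\,\odot\,t\,\odot\,\theta\ }F\odot P'\odot Q'\odot G\xrightarrow{\ u\,\odot\,v\ }P\odot Q\Big).$$

Since $c$ is globular, interchange and (3) give

$$dc=(u\odot v)(\eta\odot tc\odot\theta)=u(\eta\odot\rho)\odot v(\sigma\odot\theta)=1_{P\odot Q}.$$

The other composite $cd$ is a globular cell into the product $R$. We have $\pi_jc\,(u\odot v)=\pi_ju\odot\pi_jv=\pi_j\odot\pi_j\odot\pi_j\odot\pi_j$. So the components of $cd$ are

$$\pi_j\,cd=\pi_j\eta\odot(\pi_j\odot\pi_j)t\odot\pi_j\theta=\mathrm{id}_{\pi_{\ell j}}\odot\pi_j\odot\mathrm{id}_{\pi_{rj}}=\pi_j .$$

Hence $cd=1_R$. ∎

This proves the theorem.

The proarrows $F,G$ and the cell $\eta$ come from [8, Example 8.1 and Corollary 8.4]. Using such cells to make a cell globular is a standard move in the calculus of companions [5, 11]. The proof in [8] goes on to show that $F$ is a companion, that $G$ is a conjoint, and that $P\cong F\odot P'$ and $Q\cong Q'\odot G$. We need only the one-sided inverses in (3), because the remaining equation $cd=1$ can be checked on projections.

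## 5. An example without companions

This section is not part of the proof. It shows that the hypotheses of Proposition 2 do not imply that structure arrows have companions.

For a nonempty finite set $x$, let $Tx$ be the set of its nonempty subsets. Functions act on these by direct image. Define a strict double category as follows.

- Objects are nonempty finite sets, and arrows are functions.
- A proarrow $x\nrightarrow y$ is a relation $w\subseteq Tx\times Ty$ that contains the pair $(x,y)$ of full subsets. Composites and identities are those of relations.
- There is one cell $w\Rightarrow w'$ with sides $(h,k)$ if $(S,U)\in w$ implies $(hS,kU)\in w'$, and none otherwise.

*It has lax finite products.* Take

$$\Pi m=\{(S,U) : (\pi_{\ell a}S,\ \pi_{ra}U)\in m_a\text{ for all }a\}.$$

This relation contains the pair of full subsets because the projections are surjective. The bijection (1) is immediate.

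*Every parallel composition comparison is invertible.* Let $m,n$ be parallel and let $(S,W)\in\Pi(m\odot n)$. For each $j$, choose $U_j$ with $(\pi_jS,U_j)\in m_j$ and $(U_j,\pi_jW)\in n_j$. The nonempty set $U=\prod_jU_j$ satisfies $\pi_jU=U_j$, so it witnesses $(S,W)\in\Pi m\odot\Pi n$. By Proposition 2, every comparison with bijective inner legs is therefore invertible.

*The diagonal $\delta\colon 2\to2\times2$ has no companion.* A companion would be a proarrow $w\colon2\nrightarrow2\times2$ equipped, in particular, with a cell $w\Rightarrow\mathrm{id}_{2\times2}$ with sides $(\delta,1)$. Applying this cell to the pair of full subsets would show that $\delta$ is surjective, which it is not.

**Remark.** When the identity comparisons are invertible, the companions can be recovered quickly. In the notation of Section 4, $\mathrm{id}_{X'}$ is then a product with projections $\mathrm{id}_{\pi_j}$. Let $\varepsilon\colon F\Rightarrow\mathrm{id}_{X'}$ have sides $(f,1)$ and components $\pi_j$. Taking components gives the companion equations $\varepsilon\eta=\mathrm{id}_f$ and $\eta\odot\varepsilon=1_F$. Conjoints are symmetric. Since $f_!\odot w\odot g^*$ is a restriction of $w$ along $(f,g)$ whenever the companion $f_!$ and conjoint $g^*$ exist [11, §4], every proarrow then has restrictions along structure arrows.

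## Appendix. The definition by adjunctions

In [8], a double category $\mathbb D$ has lax products if the singleton embedding $\Delta\colon\mathbb D\to\mathbb F\mathrm{am}^*(\mathbb D)$ has a lax right adjoint. The objects and proarrows of $\mathbb F\mathrm{am}^*(\mathbb D)$ are the families of Section 2. An arrow $(x_i)_I\to(y_j)_J$ is a function $\varphi\colon J\to I$ together with arrows $h_j\colon x_{\varphi j}\to y_j$. A cell $m\Rightarrow n$ is likewise a backward map of indexing spans together with cells $\alpha_b\colon m_{\varphi b}\Rightarrow n_b$ having the corresponding sides. Lax parallel products are defined in the same way, using the diagonals $\Delta\colon\mathbb D\to\mathbb D^I$.

The agreement with Section 2 is an instance of the description of double adjunctions by universal arrows [5, Theorem 3.6], which the original proof also uses. For completeness, here is a direct check covering both cases.

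A cell $\Delta w\Rightarrow m$ consists of arrows $h_i$ and $k_j$ and cells $w\Rightarrow m_a$ with sides $(h_{\ell a},k_{ra})$. The families $(h_i)$ and $(k_j)$ correspond to single arrows into $\Pi x$ and $\Pi y$. So the products of objects and the bijections (1) say exactly that $\Delta_0$ and $\Delta_1$ have right adjoints which, along with their counits, are compatible with source and target.

A lax right adjoint supplies such data. The statement that its counit respects external composites and identities is precisely (2), so its comparisons are $c$ and $e$.

Conversely, suppose the products are given. The right adjoint sends a cell $(\varphi,\alpha)$ to the cell with components $\alpha_b\pi_{\varphi b}$. Define its comparisons by (2). Each axiom for a lax functor equates two cells into a product that have the same sides, and their components agree:

- for naturality of $c$, both are $\alpha_a\pi_{\varphi a}\odot\beta_b\pi_{\psi b}$;
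- for naturality of $e$, both are $\mathrm{id}_{h_j\pi_{\varphi j}}$;
- for associativity, both are $\pi_{a_1}\odot\pi_{a_2}\odot\pi_{a_3}$;
- for the unit laws, both are $\pi_a$.

The counit consists of the projections, and the unit consists of the arrows and cells whose components are identities. Both respect the comparisons by (2). The triangle identities are those of the two ordinary adjunctions.
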